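\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A short proof of the sub-additivity of entropies]{A short proof of the
sub-additivity of entropies of commuting transformations on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Luo and Zhao that
$h_\mu(fg)\le h_\mu(f)+h_\mu(g)$ for commuting smooth transformations of a
Banach space. A three-term inequality for the distance between two orbits takes
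the place of the joint Oseledets splitting and the Lyapunov charts, and neither
the ergodicity nor the integrability hypothesis of the original theorem is
needed. The same inequality shows that the entropies add when $f$ and $g$ have
the same unstable subspaces, even if zero Lyapunov exponents are present.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{intro}

The measure theoretic entropy of a transformation is additive along its
positive iterates. For two commuting transformations $f$ and $g$, however, the
entropies of $f$ and $g$ do not in general bound that of $fg=f\circ g$.
Smoothness restores such a bound. Hu \cite{Hu} proved that
\begin{equation}\label{eq:sub}
h_\mu(fg)\le h_\mu(f)+h_\mu(g)
\end{equation}
for commuting $C^2$ diffeomorphisms of a compact manifold which preserve $\mu$.
In finite dimensions, \eqref{eq:sub} also follows from the product structure of
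entropy due to Brown, Rodriguez Hertz and Wang \cite{BRW}, which rests on the
Ledrappier--Young theory.

Much of smooth ergodic theory is now available in infinite dimensions.
Thieullen \cite{Th} and Lian and Lu \cite{LL} proved multiplicative ergodic
theorems (MET) on Banach spaces, Blumenthal and Young \cite{BY1} studied entropy
and SRB measures there, and Li and Zhu \cite{LiZhu} studied commuting maps of
Hilbert spaces. Luo and Zhao \cite{LZ} extended \eqref{eq:sub} to Banach spaces.
Their proof constructs an Oseledets splitting common to $f$ and $g$, shows under
an integrability hypothesis that its projections are tempered, builds Lyapunov
norms and charts for the whole $\mathbb Z^2$-action, and concludes with versions
of the entropy formulas of Brin--Katok and of Katok. The aim of this paper is to
prove their theorem without any of these steps. Apart from textbook facts, we
use only the MET for a single map.

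We keep the geometric idea of \cite{Hu} and \cite[Section 5.2]{LZ}. If two
points stay close for $n$ iterates of $f$ and then for $n$ iterates of $g$, and
are exponentially close at the corners of the resulting triangle in
$\mathbb Z^2$, then one reaches the hypotenuse by sweeping the triangle with
parallel diagonals. The simplification is to sweep with a \emph{fixed} number
$q$ of diagonals, at mutual distance $m=n/q$, and to let $m\to\infty$ before
$q\to\infty$. The sweep then looks at no more than $(q+1)^2$ points of the
orbit. By invariance of $\mu$, with high probability all of them lie in a set on
which the MET estimates are uniform, so no tempered function is required.
Moreover, only distances in the original norm pass from one side or diagonal to
the next, so the splittings of $f$, $g$ and $fg$ need not be compared in the
proof of \eqref{eq:sub}. The price is an error of order $1/q$ in the entropy.

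Along each side and each diagonal we use a maximum principle for the distance
between two orbits. It is a form of the usual estimate for an exponential
dichotomy, and it plays the role of the cone estimates in \cite{Hu,LZ}. On the
two sides we combine it with Ma\~n\'e's return time partition \cite{Ma}. The
resulting statement is related to the theorem of Ben Ovadia and Rodriguez Hertz
\cite{BR} on Bowen balls of exponentially small radius.

The same tools give equality in \eqref{eq:sub} when $f$ and $g$ have the same
unstable subspaces. In \cite{LZ} this is proved by computing entropy along
unstable manifolds, under the assumption that no exponent vanishes. For a single
map, Luo, Ma and Zhao \cite{LMZ} have recently carried out that computation in
the presence of zero exponents, by means of Lipschitz holonomies. Our argument
allows zero exponents and uses no invariant manifolds.

The paper is arranged in the following way. Section \ref{setting} contains the
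hypotheses and the statements. Section \ref{MET} recalls the MET and derives the
maximum principle. The sub-additivity is proved in Section \ref{SA}, and the
equality in Section \ref{SB}.

\section{\textbf{Preliminaries and statements}}\label{setting}

Let $(\cB,|\cdot|)$ be a separable Banach space and let $A\subset\cB$ be
compact. For a bounded operator $L$, the Kuratowski measure of noncompactness
$|L|_\alpha$ is the infimum of the numbers $\rho>0$ such that finitely many
balls of radius $\rho$ cover the image of the unit ball. It is
sub-multiplicative. We always assume that $f,g:\cB\to\cB$ satisfy the first
three hypotheses of \cite{LZ}:
\begin{enumerate}
\item[(H1)] $f$ and $g$ are commuting injective $C^2$ maps, and their
derivatives are injective at every point;
\item[(H2)] $f(A)=g(A)=A$, and the upper box-counting dimension of $A$ is
finite;
\item[(H3)] $l_\alpha(f)<0$ and $l_\alpha(g)<0$, where
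$l_\alpha(T)=\lim_{n\to\infty}\frac1n\log\sup_{x\in A}|DT^n_x|_\alpha$.
\end{enumerate}
In particular, $f$ and $g$ restrict to homeomorphisms of $A$. Write
$\cM(f,g,A)$ for the set of Borel probability measures on $A$ preserved by both.

\begin{maintheorem}\label{A}
Assume (H1)--(H3). Then every $\mu\in\cM(f,g,A)$ satisfies
$$h_\mu(fg)\le h_\mu(f)+h_\mu(g).$$
\end{maintheorem}

For the case of equality, let $E^u(x,T)$ denote the sum of the Oseledets
subspaces of $T$ at $x$ with positive exponents (see Theorem \ref{thm:MET}).

\begin{maintheorem}\label{B}
Assume (H1)--(H3) and let $\mu\in\cM(f,g,A)$. If $E^u(x,f)=E^u(x,g)$ for
$\mu$-almost every $x$, then
$$h_\mu(fg)=h_\mu(f)+h_\mu(g).$$
\end{maintheorem}

\begin{remark}
Theorem \ref{A} contains the main theorem of \cite{LZ}, which assumes in
addition that $\mu$ is $(f,g)$-ergodic and satisfies an integrability condition,
called (H4) there. Theorem \ref{B} contains the entropy formula of the second
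theorem of \cite{LZ}, which further assumes that the center subspaces are
trivial. On the way to that formula, \cite{LZ} also shows that the local
unstable manifolds of $f$ and $g$ agree. We neither use nor reprove this
assertion.
\end{remark}

From now on $\mu\in\cM(f,g,A)$ is fixed, and $T$ stands for any of $f$, $g$ and
$fg$. We record three elementary facts.

\subsection{Taylor estimates}
There is a constant $c\ge5$ such that, for all $x,y\in A$ and all integers
$t\ge1$,
\begin{equation}\label{eq:taylor}
|T^ty-T^tx|\le c^t|y-x|,\qquad
|T^ty-T^tx-DT^t_x(y-x)|\le c^{2t}|y-x|^2 .
\end{equation}
Indeed, $DT$ and $D^2T$ are bounded on a $\gamma$-neighborhood of the compact
set $A$ for some $\gamma>0$. So we may choose $c$ such that, on $A$, we have
$|DT|\le c$, the map $T$ is $c$-Lipschitz, and the remainder for $t=1$ is at
most $c|y-x|^2$. (Use Taylor's formula if $|y-x|<\gamma$, and boundedness
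otherwise.) The norm $R_t$ of the remainder at time $t$ then satisfies
$R_{t+1}\le cR_t+c^{2t+1}|y-x|^2$, and \eqref{eq:taylor} follows by induction.

\subsection{Fine partitions}
All partitions are finite or countable Borel partitions of $A$, and $\zeta(x)$
denotes the atom of $\zeta$ containing $x$. By (H2), there are a constant $K$
and finite partitions $\beta_t$, $t\ge1$, such that
\begin{equation}\label{eq:beta}
\diam\beta_t\le c^{-3t},\qquad \log\#\beta_t\le Kt .
\end{equation}

\subsection{Partitions with thin boundary}
For a finite partition $\eta$, put
$$U_r(\eta)=\{x\in A:\dist(x,A\setminus\eta(x))\le r\},$$
and call $\eta$ \textbf{thin} if $\mu(U_r(\eta))=O(r)$ as $r\to0$. Thin
partitions of arbitrarily small diameter exist. To see this, cover $A$ by
finitely many small balls $B(z,\rho)$, where each radius is a point of
differentiability of the monotone function $\rho\mapsto\mu(B(z,\rho))$. If
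$\eta$ is generated by these balls, then $U_r(\eta)$ is covered by the shells
$\{x:\rho-2r<|x-z|<\rho+2r\}$, which have measure $O(r)$.

Recall that $h_\mu(T,\eta)\to h_\mu(T)$ as $\diam\eta\to0$
\cite[Theorem 8.3]{Wa}, so entropies can be computed with thin partitions.
Recall also that $h_\mu(T,\xi)\le h_\mu(T)$ for every countable partition $\xi$
with $H_\mu(\xi)<\infty$ \cite{Ro}. Finally, if $\eta$ is finite and $\zeta$ is
countable, then
\begin{equation}\label{eq:cond}
H_\mu(\eta\mid\zeta)\le\mu\{x:\zeta(x)\not\subset\eta(x)\}\cdot\log\#\eta,
\end{equation}
because an atom of $\zeta$ which lies in an atom of $\eta$ contributes nothing.

\section{\textbf{MET and a maximum principle}}\label{MET}

In this section we show that two nearby orbits cannot be much farther apart in
the middle of a time interval than they are at its ends.

\subsection{MET for one transformation}
Since $D(fg)^n_x=Df^n_{g^nx}Dg^n_x$, we have
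$l_\alpha(fg)\le l_\alpha(f)+l_\alpha(g)<0$. Hence the classical MET
\cite{Th,LL} applies to each of $f$, $g$ and $fg$ separately. It does not
require ergodicity; see also \cite[Theorem 2.5]{BY2}. We need only the following
part of it, in which the finitely many Oseledets subspaces with positive
exponents are grouped into $E^u$, and the other summands into $E^{cs}$.

\begin{theorem}\label{thm:MET}
There is a $T$-invariant Borel set $\Gamma_T\subset A$ of full measure and, for
each $x\in\Gamma_T$, a splitting $\cB=E^u(x,T)\oplus E^{cs}(x,T)$ into closed
subspaces, with $\dim E^u(x,T)<\infty$, such that:
\begin{enumerate}
\item[(a)] $DT_xE^u(x,T)=E^u(Tx,T)$ and $DT_xE^{cs}(x,T)\subset E^{cs}(Tx,T)$;
\item[(b)] if $DT_x^{-t}$ denotes the inverse of
$DT^t:E^u(T^{-t}x,T)\to E^u(x,T)$, then
$$\limsup_{t\to\infty}\frac1t\log\big|DT^t_x|_{E^{cs}(x,T)}\big|\le0,\qquad
\limsup_{t\to\infty}\frac1t\log|DT^{-t}_x|<0;$$
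\item[(c)] $\lim_{t\to\infty}\frac1t\log|DT^t_xv|>0$ for every nonzero
$v\in E^u(x,T)$;
\item[(d)] if $\pi^u_{x,T}$ and $\pi^{cs}_{x,T}$ are the projections of the
splitting, then $x\mapsto\pi^u_{x,T}v$ is measurable for every $v\in\cB$.
\end{enumerate}
\end{theorem}

For $a>0$ and an integer $N\ge1$, let $\Lambda(a,N)$ be the set of points
$x\in\Gamma_f\cap\Gamma_g\cap\Gamma_{fg}$ such that, for all $T\in\{f,g,fg\}$,
$t\ge N$ and $v\in\cB$,
\begin{gather}
|\pi^{cs}_{x,T}v|\le N|v|,\qquad
|DT^t_x\pi^{cs}_{x,T}v|\le\tfrac15e^{at}|v|,\label{eq:cs}\\
|\pi^u_{z,T}v|\le\tfrac15e^{-at}|DT^t_zv|,\qquad\text{where } z=T^{-t}x.
\label{eq:u}
\end{gather}
This set is measurable by (d) and the separability of $\cB$. By (a) we have
$\pi^u_{z,T}=DT^{-t}_x\pi^u_{x,T}DT^t_z$. So (b) shows that, for almost every
$x$ and every sufficiently small $a$ (depending on $x$), the point $x$ lies in
$\Lambda(a,N)$ for all large $N$. Therefore
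\begin{equation}\label{eq:full}
\lim_{a\to0}\lim_{N\to\infty}\mu(\Lambda(a,N))=1 .
\end{equation}

\subsection{The maximum principle}
In the proof of Theorem \ref{A}, the maps $T_i$ in the next lemma are all equal,
so that condition (iii) holds automatically.

\begin{lemma}\label{max}
Let $x_0,y_0\in A$. For $1\le i\le p$, let $T_i\in\{f,g,fg\}$ and $t_i\ge N$,
and put $x_i=T_i^{t_i}x_{i-1}$ and $y_i=T_i^{t_i}y_{i-1}$. Write
$d_i=|y_i-x_i|$, and assume that
\begin{enumerate}
\item[(i)] $x_i\in\Lambda(a,N)$ for $0\le i\le p$;
\item[(ii)] $d_{i-1}\le c^{-3t_i}$ for $1\le i\le p$;
\item[(iii)] $T_i$ and $T_{i+1}$ have the same splitting at $x_i$ for $0<i<p$.
\end{enumerate}
Then $d_i\le e^{a(t_1+\dots+t_p)}\max\{d_0,d_p\}$ for $0\le i\le p$.
\end{lemma}

\begin{proof}
Let $v_i=y_i-x_i$, and let $L_i$ be the derivative of $T_i^{t_i}$ at $x_{i-1}$.
By \eqref{eq:taylor}, (ii) and $c^{t_i}\ge5^N\ge5N$,
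$$|v_i-L_iv_{i-1}|\le c^{-t_i}d_{i-1}\le\frac{d_{i-1}}{5N}\qquad(1\le i\le p).$$
Fix $0<i<p$, and let $\pi^u,\pi^{cs}$ be the projections of the common splitting
at $x_i$. We estimate $\pi^{cs}v_i$ from the previous point, using
$\pi^{cs}L_i=L_i\pi^{cs}_{x_{i-1},T_i}$ and \eqref{eq:cs}. We estimate
$\pi^uv_i$ from the next point, using \eqref{eq:u} with $x=x_{i+1}$. This gives
\begin{align*}
|\pi^{cs}v_i|&\le|\pi^{cs}L_iv_{i-1}|+N|v_i-L_iv_{i-1}|
\le\tfrac25e^{at_i}d_{i-1},\\
|\pi^uv_i|&\le\tfrac15e^{-at_{i+1}}|L_{i+1}v_i|
\le\tfrac15e^{-at_{i+1}}d_{i+1}+\tfrac15d_i .
\end{align*}
Adding these, we find that the numbers $w_i=e^{-a(t_1+\dots+t_i)}d_i$ satisfy
$$w_i\le\tfrac12w_{i-1}+\tfrac14w_{i+1}\qquad(0<i<p).$$
Such a sequence cannot attain a positive maximum at an interior index. Hence
$w_i\le\max\{w_0,w_p\}\le\max\{d_0,d_p\}$ for all $i$.
\end{proof}

\section{\textbf{Sub-additivity of the entropies}}\label{SA}

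In this section we prove Theorem \ref{A}. Fix an integer $q\ge1$. By
\eqref{eq:full}, choose $0<a\le1/q$ and $N$ so that $\Lambda=\Lambda(a,N)$
satisfies $\mu(A\setminus\Lambda)\le(q+1)^{-3}$. The integer $m$ will tend to
infinity through the positive multiples of $N$. Put
$$n=qm,\qquad r=c^{-3m},\qquad
G=\{x\in A: f^{im}g^{jm}x\in\Lambda\ \text{ for all }0\le i,j\le q\}.$$
Since $\mu$ is invariant and $an\le m$, for every such $m$ we have
\begin{equation}\label{eq:par}
\mu(A\setminus G)\le1/q,\qquad e^{2an}\le c^{2m}\le r^{-1}.
\end{equation}

\subsection{Control along one direction}

\begin{lemma}\label{side}
For $T\in\{f,g,fg\}$ there are partitions $\zeta_T$, depending on $m$, with the
following properties:
\begin{enumerate}
\item[(1)] $\limsup_{m\to\infty}\frac1nH_\mu(\zeta_T)\le h_\mu(T)+8K/q$;
\item[(2)] if $T^{im}x\in\Lambda$ for all $0\le i\le q$ and $y\in\zeta_T(x)$,
then $|T^{im}y-T^{im}x|\le r^3$ for all $0\le i\le q$.
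\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Lambda$, let $\tau(x)$ be the least positive multiple $t$ of $N$ with
$T^tx\in\Lambda$. Put $\tau(x)=0$ if there is no such $t$, or if
$x\notin\Lambda$. Kac's lemma for $T^N$ gives $\int\tau\,d\mu\le N$. Let $\xi$
be the partition whose atoms are $\{\tau=0\}$ and the sets $\{\tau=t\}\cap B$
with $t\ge1$ and $B\in\beta_t$. A distribution on the nonnegative integers with
finite mean has finite entropy, so \eqref{eq:beta} yields
$$H_\mu(\xi)\le H_\mu\big(\{\tau=t\}_{t\ge0}\big)+K\int\tau\,d\mu<\infty .$$
Define
$$\zeta_T=\beta_{4m}\vee T^{-n}\beta_{4m}\vee\bigvee_{k=0}^{n-1}T^{-k}\xi .$$
Then (1) holds because $\xi$ does not depend on $m$ and
$H_\mu(\beta_{4m})\le4Kn/q$.

For (2), list as $0=s_0<\dots<s_p=n$ the multiples $s$ of $N$ in $[0,n]$ for
which $T^sx\in\Lambda$. They include $0,m,\dots,qm$. Since
$t_i:=s_i-s_{i-1}$ equals $\tau(T^{s_{i-1}}x)$, the points $T^{s_{i-1}}x$ and
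$T^{s_{i-1}}y$ lie in one atom of $\beta_{t_i}$. Thus Lemma \ref{max} applies,
with $d_0,d_p\le\diam\beta_{4m}\le r^4$. It gives
$|T^{s_i}y-T^{s_i}x|\le e^{an}r^4\le r^3$ for all $i$.
\end{proof}

\subsection{From two sides to the diagonal}

\begin{lemma}\label{triangle}
Let $\zeta=\zeta_f\vee f^{-n}\zeta_g$. If $x\in G$ and $y\in\zeta(x)$, then
$$|(fg)^ky-(fg)^kx|\le r\qquad\text{for all }0\le k<n.$$
\end{lemma}

\begin{proof}
Put $d_{i,j}=|f^{im}g^{jm}y-f^{im}g^{jm}x|$. Lemma \ref{side}, applied to $f$ at
$x$ and to $g$ at $f^nx$, gives $d_{i,0}\le r^3$ and $d_{q,j}\le r^3$ for
$0\le i,j\le q$. Hence $d\le r^3$ at both ends of each diagonal
$$\Delta_l=\{(l,0),(l+1,1),\dots,(q,q-l)\},\qquad0\le l\le q .$$

We show by downward induction on $l$ that $d\le r^2$ on $\Delta_l$. This is
clear for $l=q$. Assume it for $\Delta_{l+1}$. If $(i,j)\in\Delta_l$ and
$j\ge1$, then $(i,j-1)\in\Delta_{l+1}$, so
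$$d_{i,j}\le c^md_{i,j-1}\le c^mr^2\le r .$$
Thus $d\le r=c^{-3m}$ on all of $\Delta_l$. We may therefore apply
Lemma \ref{max} along $\Delta_l$, with every $T_i=fg$ and every $t_i=m$. It
improves the bound to $d\le e^{an}r^3\le r^2$, which completes the induction.

In particular $d_{i,i}\le r^2$ for all $i$. For $im\le k<(i+1)m$, it follows
from \eqref{eq:taylor} that $|(fg)^ky-(fg)^kx|\le c^mr^2\le r$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}
Let $\eta$ be a thin partition, and let $\zeta$ be as in Lemma \ref{triangle}.
If $0\le k<n$, $x\in G$ and $(fg)^kx\notin U_r(\eta)$, then that lemma shows
that $\zeta(x)$ lies in one atom of $(fg)^{-k}\eta$. By \eqref{eq:cond} and
\eqref{eq:par},
\begin{align*}
H_\mu\Big(\bigvee_{k=0}^{n-1}(fg)^{-k}\eta\Big)
&\le H_\mu(\zeta)+\sum_{k=0}^{n-1}H_\mu\big((fg)^{-k}\eta\mid\zeta\big)\\
&\le H_\mu(\zeta_f)+H_\mu(\zeta_g)
+n\Big(\frac1q+\mu(U_r(\eta))\Big)\log\#\eta .
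\end{align*}
Divide by $n$ and let $m\to\infty$. Since $r\to0$, Lemma \ref{side} gives
$$h_\mu(fg,\eta)\le h_\mu(f)+h_\mu(g)+\frac{16K+\log\#\eta}{q}.$$
Neither $K$ nor $\eta$ depends on $q$. Letting $q\to\infty$ and then
$\diam\eta\to0$ proves the theorem.
\end{proof}

\section{\textbf{Proof of Theorem \ref{B}}}\label{SB}

In this section we assume that $E^u(x,f)=E^u(x,g)$ almost everywhere, and we
keep the notation of Section \ref{SA}. We show that the diagonal now controls
the whole square, and then estimate the entropy of the square from both sides.

\subsection{From the diagonal to the square}

\begin{lemma}\label{same}
For $\mu$-almost every $x$, we have $E^{cs}(x,f)=E^{cs}(x,g)$.
\end{lemma}

\begin{proof}
We work on a subset of $\Gamma_f\cap\Gamma_g$ of full measure, invariant under
$f$ and $g$, on which the unstable subspaces agree. By Theorem \ref{thm:MET},
$E^{cs}(x,f)$ consists exactly of the vectors $v$ with
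$\limsup_{t\to\infty}\frac1t\log|Df^t_xv|\le0$. Since
$$|Df^t_{gx}Dg_xv|=|Dg_{f^tx}Df^t_xv|\le c|Df^t_xv|,$$
the operator $Dg_x$ maps $E^{cs}(x,f)$ into $E^{cs}(gx,f)$. By assumption it
also maps $E^u(x,f)$ into $E^u(gx,f)$. Hence
$$Dg^t_x\pi^u_{x,f}=\pi^u_{g^tx,f}Dg^t_x\qquad(t\ge1).$$
By Poincar\'e recurrence, for almost every $x$ the norms $|\pi^u_{g^tx,f}|$ are
bounded along a sequence $t\to\infty$. For such $x$ and any $v\in E^{cs}(x,g)$,
the vector $u=\pi^u_{x,f}v\in E^u(x,g)$ therefore satisfies
$\liminf_{t\to\infty}\frac1t\log|Dg^t_xu|\le0$. So $u=0$ by
Theorem \ref{thm:MET}(c). Thus $E^{cs}(x,g)\subset E^{cs}(x,f)$, and the other
inclusion follows by symmetry.
\end{proof}

After removing a null set from $G$, we may assume that $f$ and $g$ have the same
splitting at $f^{im}g^{jm}x$ whenever $x\in G$ and $0\le i,j\le q$.

\begin{lemma}\label{square}
If $x\in G$ and $y\in\zeta_{fg}(x)$, then
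\begin{equation}\label{eq:square}
|f^kg^ly-f^kg^lx|\le r\qquad\text{for all }0\le k,l<n .
\end{equation}
\end{lemma}

\begin{proof}
Define $d_{i,j}$ for $0\le i,j\le q$ as in the proof of Lemma \ref{triangle}.
Lemma \ref{side} gives $d_{i,i}\le r^3$. We show by induction on $b\ge0$ that
$d\le r^2$ on the band $|i-j|\le b$.

Assume this for $b$. Each point with $|i-j|=b+1$ is reached from that band by
one application of $f^m$ or $g^m$. Hence $d\le c^mr^2\le r$ on the band
$|i-j|\le b+1$. Every point $(i,j)$ of this wider band lies on a path from
$(0,0)$ to $(q,q)$ which stays in the band and has steps $(1,0)$ and $(0,1)$.
For example, if $i\ge j$, follow a staircase along the diagonal to $(j,j)$, go
straight to $(i,j)$ and then to $(i,i)$, and finish along a staircase.
Lemma \ref{max} applies to this path, whose $2q$ steps are the maps $f^m$ and
$g^m$. It gives $d_{i,j}\le e^{2an}r^3\le r^2$, which completes the induction.

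By \eqref{eq:taylor}, the left side of \eqref{eq:square} is now at most
$c^{2m}r^2\le r$.
\end{proof}

\subsection{The entropy of a square}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\eta$ be a thin partition, and put
$$\theta=\bigvee_{l=0}^{n-1}g^{-l}\eta,\qquad
S_n=H_\mu\Big(\bigvee_{k=0}^{n-1}f^{-k}\theta\Big).$$
By the chain rule, and because $h_\mu(f,\theta)\ge h_\mu(f,\eta)$,
\begin{equation}\label{eq:lower}
S_n=H_\mu(\theta)+\sum_{k=1}^{n-1}
H_\mu\Big(\theta\Bigm|\bigvee_{i=1}^{k}f^{-i}\theta\Big)
\ge n\,h_\mu(g,\eta)+(n-1)\,h_\mu(f,\eta).
\end{equation}

For an upper bound, let $\omega$ be the partition whose atoms are $G$ and the
sets $B\setminus G$ with $B\in\beta_{2n}$. By \eqref{eq:beta} and
\eqref{eq:par}, $H_\mu(\omega)\le\log2+2Kn/q$. The estimate \eqref{eq:square}
holds for \emph{every} $x\in A$ and every $y\in(\zeta_{fg}\vee\omega)(x)$. For
$x\in G$ this is Lemma \ref{square}, and for $x\notin G$ it follows from
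\eqref{eq:taylor}, since $c^{2n}|y-x|\le c^{-4n}\le r$. Applying
\eqref{eq:cond} to each of the $n^2$ partitions $f^{-k}g^{-l}\eta$, we obtain
$$S_n\le H_\mu(\zeta_{fg})+\log2+\frac{2Kn}{q}+n^2\mu(U_r(\eta))\log\#\eta .$$
The last term tends to $0$ as $m\to\infty$, because $\eta$ is thin and
$r=c^{-3m}$. Together with \eqref{eq:lower} and Lemma \ref{side}, this gives
$$h_\mu(f,\eta)+h_\mu(g,\eta)\le h_\mu(fg)+\frac{10K}{q}.$$
Letting $q\to\infty$ and then $\diam\eta\to0$, we get
$h_\mu(f)+h_\mu(g)\le h_\mu(fg)$. The opposite inequality is Theorem \ref{A}.
\end{proof}

\end{document}
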